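\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand\Ce{\mathcal{C}}
\newcommand\F{\mathcal{F}}
\newcommand\Ha{\mathcal{H}}
\newcommand\Sc{\mathcal{S}}
\newcommand\Nu{\mathcal{N}}
\newcommand\sign{\operatorname{sgn}}
\newcommand\im{\operatorname{Im}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Mp{\operatorname{Mp}}
\newcommand\Or{\operatorname{O}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\aut{\operatorname{Aut}^+(Q,\Z^n)}
\renewcommand\theta{\vartheta}
\newcommand{\modtheta}{\widehat{\widehat{\Theta}}{}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
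\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}
\numberwithin{equation}{section}

\title[A Converse Theorem for Indefinite Theta Series]{A Converse Theorem for Theta Series of Signature $(n-1,1)$\\ with Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roehrig and Zwegers gave a sufficient condition for a sum of theta series of signature $(n-1,1)$ with polynomials to be quasimodular.
We give a necessary and sufficient condition, and show that every quasimodular sum equals one of the shape they consider (with rational isometries allowed if $n\leq 3$).
For rational cones, this equality can always be obtained by changing summation variables exactly when $n\leq 3$ or $n\geq 8$.
To prove this we determine the positive definite quadratic spaces in which all linear relations between theta series come from rational isometries.
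\end{abstract}

\maketitle

\section{Introduction}
The theta series of a positive definite lattice with a spherical polynomial is always a modular form.
For a quadratic form $Q$ of signature $(n-1,1)$, with bilinear form $B$, one gets a convergent series by choosing two negative vectors $c_1,c_2$ with $B(c_1,c_2)<0$ and setting
\[\Theta^{c_1,c_2}[f](\tau)=\sum_{\ell\in\Z^n}\bigl\{\sign B(c_1,\ell)-\sign B(c_2,\ell)\bigr\}f(\ell)\,q^{Q(\ell)}\qquad(q=e^{2\pi i\tau}).\]
Here modularity is the exception.
G\"ottsche and Zagier \cite{GZ} proved it for the analogous series with isotropic $c_1,c_2$.
For negative vectors and periodic $f$, Zwegers \cite{Zw} found a non-holomorphic modular completion, which also fits into the framework of Vign\'eras \cite{Vi}.
For $n=2$, Polishchuk \cite{Po} proved modularity when the sums along all lines parallel to the sides of the cone vanish.

Roehrig and Zwegers \cite{RZ} constructed the completion for homogeneous polynomials $f$.
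Their main theorem says that for automorphisms $g_i$ of the lattice and polynomials $f_i$ of degree $d$,
\begin{equation}\label{rz}
\sum_i(f_i-f_i\circ g_i)=0\quad\Longrightarrow\quad\sum_i\Theta^{c,g_ic}[f_i]\ \text{ is quasimodular of weight }n/2+d.
\end{equation}
The hypothesis says that the segments from $c$ to $g_ic$ form a cycle with coefficients, so \eqref{rz} is close to the results of Kudla and Millson \cite{KM} and Funke and Millson \cite{FM}.
Isotropic vectors are included in \cite{RZ2}, and completions in other signatures are constructed for example in \cite{ABMP,FK}.
These works give sufficient conditions for the holomorphic series to be modular.

In this paper we decide, for all $n$ and $d$ and arbitrary real negative vectors, when a finite sum of such series is quasimodular.
The condition is that certain theta series of positive definite spaces vanish.
We deduce a converse of \eqref{rz}: every quasimodular sum is equal to a sum as in \eqref{rz}, where for $n\leq3$ we allow rational isometries and periodic factors.
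One may then ask whether the given sum can be rearranged into that shape by substitutions $\ell\mapsto g\ell$.
For rational cones we show that this is always possible if $n\leq3$ or $n\geq8$, and that there are counterexamples for every $Q$ and $d$ if $4\leq n\leq7$.

The last question leads to definite forms.
Rational isometries are a classical source of theta identities (see \cite{CZZ} for a recent treatment), and Conway and Sloane \cite{CS} used piecewise isometries to construct isospectral lattices.
We determine the spaces in which every linear relation arises from isometries.

\section{Definitions and statement of the main results}

Let $n\geq2$, and let $Q$ be of signature $(n-1,1)$ and integral on $\Z^n$, with Laplacian $\Delta$ and $B(u,v)=Q(u+v)-Q(u)-Q(v)$.
We fix a sheet $\Ce_Q$ of the hyperboloid $Q=-1$.
Let $G$ be the group of isometries of $\Q^n$ that preserve $\Ce_Q$, and $\aut=G\cap\operatorname{GL}_n(\Z)$.
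We fix $d\geq0$ and write $k=n/2+d$ and $y=\im\tau$.
A \emph{quasimodular form} is the constant term, with respect to $1/y$, of an almost holomorphic modular form on some congruence subgroup (with the theta multiplier in half-integral weight).
It determines that almost holomorphic form; see \cite[Section 5.3]{Za}.

\begin{definition}
A function on a rational vector space $V$ is \emph{periodic} if it is a linear combination of indicator functions of cosets of lattices.
We let $\F_d(V)$ be the span of the products $mf$, with $m$ periodic and $f$ a homogeneous polynomial of degree $d$.
If $U$ is a positive definite rational quadratic space and $\Phi\in\F_d(U)$, we set $\theta[\Phi]:=\sum_{u\in U}\Phi(u)q^{Q(u)}$.
\end{definition}

Cosets are Zariski dense.
Hence $\F_d(V)$ is the tensor product of the two kinds of functions, and the sum of these spaces over $d$ is direct.

\begin{definition}[\cite{RZ}]
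Let $E(x)=2\int_0^xe^{-\pi s^2}ds$, $\widehat f=e^{-\Delta/8\pi}f$ and
\[p^c[f](v)=\sum_{j=0}^d\frac{(-1)^j}{(4\pi)^jj!}E^{(j)}(B(c,v))\,\partial_c^j\widehat f(v),\]
where $\partial_c$ is the derivative along $c$.
For $c,c'\in\Ce_Q$ and $F=mf\in\F_d(\Q^n)$ we set
\begin{align*}
\Theta^{c,c'}[F]&:=\sum_{\ell\in\Q^n}\bigl\{\sign B(c,\ell)-\sign B(c',\ell)\bigr\}F(\ell)\,q^{Q(\ell)},\\
\widehat\Theta^{c,c'}[F]&:=y^{-d/2}\sum_{\ell\in\Q^n}\bigl\{\sign B(c,\ell)-\sign B(c',\ell)\bigr\}m(\ell)\widehat f(\ell y^{1/2})\,q^{Q(\ell)},\\
\modtheta^{c,c'}[F]&:=y^{-d/2}\sum_{\ell\in\Q^n}\bigl\{p^c[f]-p^{c'}[f]\bigr\}(\ell y^{1/2})\,m(\ell)\,q^{Q(\ell)},
\end{align*}
and extend linearly in $F$.
\end{definition}

These series vanish if $F$ is even, so we only need odd $F$.

\begin{definition}
A \emph{chain} is a family $\xi=(F_c)_{c\in\Ce_Q}$ of odd functions in $\F_d(\Q^n)$, almost all zero, with $\sum_cF_c=0$.
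It is \emph{rational} if each $c$ with $F_c\neq0$ is a multiple of a rational vector.
We write $[c,c';F]$ for the chain with $F$ at $c$ and $-F$ at $c'$.
Every chain is a sum $\sum_j[c_j,c_j';F_j]$, and we put $\Theta[\xi]:=\sum_j\Theta^{c_j,c'_j}[F_j]$.
We define $\widehat\Theta[\xi]$ and $\modtheta[\xi]$ likewise.
\end{definition}

\begin{definition}
For $c\in\Ce_Q$ let $U_c:=\{u\in\Q^n\mid B(c,u)=0\}$, and let $W_c$ be its orthogonal complement in $\Q^n$.
For every $c'\in Gc$ choose $g_{c'}\in G$ with $g_{c'}c=c'$.
The \emph{boundary} of $\xi$ at $c$ is
\[F^{[c]}:=\sum_{c'\in Gc}F_{c'}\circ g_{c'}.\]
\end{definition}

The space $U_c$ is positive definite (possibly zero), $c$ lies in $W_c\otimes\R$, and $B(c,\cdot)$ is injective on $W_c$.
So the stabilizer of $c$ in $G$ is $\Or(U_c)$, and $F^{[c]}$ is well defined up to functions $F-F\circ g$ with $g\in\Or(U_c)$.

\begin{theorem}\label{theo1}
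For every chain $\xi$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Theta[\xi]$ is a quasimodular form of weight $k$.
\item[(b)] $\modtheta[\xi]=\widehat\Theta[\xi]$.
\item[(c)] $\sum_{u\in U_c}F^{[c]}(w+u)\,q^{Q(u)}=0$ for all $c\in\Ce_Q$ and $w\in W_c$.
\item[(d)] There are $c\in\Ce_Q$ and finitely many $g_i\in G$ and odd $F_i\in\F_d(\Q^n)$ with
\[\Theta[\xi]=\sum_i\Theta^{c,g_ic}[F_i]\qquad\text{and}\qquad\sum_i(F_i-F_i\circ g_i)=0.\]
\end{enumerate}
If they hold, $\widehat\Theta[\xi]$ is an almost holomorphic cusp form.
If moreover $n\geq4$, then in \textup{(d)} we can take $g_i\in\aut$ and build the $F_i$ from the periodic functions occurring in $\xi$.
\end{theorem}

\begin{remark}
The hypothesis of \eqref{rz}, which is \cite[Theorem 2.8]{RZ}, gives $F^{[c]}=0$ and so is a special case of (c).
For $n\geq4$ and polynomials on $\Z^n$ without periodic factors, the last assertion says that \eqref{rz} as it stands produces all quasimodular forms $\Theta[\xi]$.
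We do not treat isotropic vectors $c$ or non-congruence subgroups.
\end{remark}

Statement (d) is an equality of functions.
The next definition asks that it follow from the change of variables $\Theta^{gc,gc'}[F]=\Theta^{c,c'}[F\circ g]$ alone.

\begin{definition}
A chain is \emph{symmetric} if it is the sum of a chain $\sum_i[c,g_ic;F_i]$ with $g_i\in G$ and $\sum_i(F_i-F_i\circ g_i)=0$, and of chains of the form
\begin{equation}\label{subst}
[gc',gc'';F]-[c',c'';F\circ g]\qquad(g\in G).
\end{equation}
\end{definition}

\begin{theorem}\label{theo2}
If $n\leq3$, or if $n\geq8$ and $\xi$ is rational, then $\Theta[\xi]$ is quasimodular of weight $k$ if and only if $\xi$ is symmetric.
If $4\leq n\leq7$, then for every $Q$ and $d$ there is a rational chain $\xi$ that is not symmetric, but for which $\Theta[\xi]$ is quasimodular of weight $k$.
\end{theorem}

This rests on a result for definite forms.
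We call $\Phi\in\F_d(U)$ \emph{trivial} if it is a sum of functions $\Psi-\Psi\circ g$ with $\Psi\in\F_d(U)$ and $g\in\Or(U)$.
Clearly $\theta[\Phi]=0$ for such $\Phi$.

\begin{theorem}\label{theo3}
Let $U$ be a positive definite rational quadratic space of dimension $r$.
If $r\leq2$, or if there is no prime $p$ for which $U_p=U\otimes\Q_p$ has Witt index exactly one, then every $\Phi\in\F_d(U)$ with $\theta[\Phi]=0$ is trivial.
In all other cases there is a non-trivial $\Phi\in\F_0(U)$ with $\theta[\Phi]=0$.
\end{theorem}

\begin{remark}\label{remwitt}
A prime of Witt index one never exists if $r\geq7$, and always exists if $r=3$.
For $r=4$ it exists exactly when the determinant is not a square.
For $r=5$ it always exists: the even Clifford algebra is non-split over $\R$, hence over some $\Q_p$, and there the anisotropic kernel is ternary.
\end{remark}

\section{Proof of Theorems \ref{theo1}, \ref{theo2} and \ref{theo3}}

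We first show that (a), (b) and (c) are equivalent (Lemma \ref{abc}) and that they imply (d) if $n\geq4$ (Lemma \ref{harm}).
We then prove Theorem \ref{theo3} and deduce the remaining statements.

By \cite[Lemma 3.6]{RZ}, applied to a sublattice of $\Z^n$, the completed series transform under a finite Weil representation.
So $\modtheta[\xi]$ has weight $k$ on a group $\Gamma(M)$ that does not depend on the vectors $c$, and each of its $\SL_2(\Z)$-translates has the form $\modtheta[\xi']$.
Further, uniformly for $c,c'$ in a compact set,
\begin{equation}\label{cone}
\sign B(c,\ell)\neq\sign B(c',\ell)\quad\Longrightarrow\quad Q(\ell)\gg\|\ell\|^2,
\end{equation}
because such an $\ell$ is orthogonal to a point of the segment from $c$ to $c'$.
We put
\[\rho^c[f](v)=y^{-d/2}\bigl\{p^c[f](vy^{1/2})-\sign B(c,v)\widehat f(vy^{1/2})\bigr\}\]
and $R^c[mf]=\sum_\ell m(\ell)\rho^c[f](\ell)q^{Q(\ell)}$.
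Since $R^{gc}[F]=R^c[F\circ g]$, we have
\begin{equation}\label{split}
\modtheta[\xi]-\widehat\Theta[\xi]=\sum_cR^c[F_c]=\sum_{c\in G\backslash\Ce_Q}R^c[F^{[c]}].
\end{equation}
It will be useful to replace $\overline\tau$ by an independent variable $z$ in the lower half plane, that is, to put $y=(\tau-z)/2i$ in these series.

\begin{lemma}\label{growth}
Let $x=B(c,v)$ and $v^\perp=v+xc/2$.
For $|y|\gg1$ and $c$ in a compact set,
\[\bigl|\rho^c[f](v)\,q^{Q(v)}\bigr|\ll\kappa\,(1+Q(v^\perp))^{d/2}\exp\bigl(-2\pi Q(v^\perp)\im\tau-\tfrac\pi2x^2|\im z|\bigr),\]
where $\kappa=(1+|x||y|^{1/2})^{-1}$ if $x\neq0$, and $\kappa=|y|^{-1/2}$ if $x=0$.
\end{lemma}

\begin{proof}
In the coordinates $(x,v^\perp)$ we have $Q(v)=Q(v^\perp)-x^2/4$, $\Delta=\Delta^\perp-2\partial_x^2$ and $\partial_c=-2\partial_x$.
The operator $e^{\partial_x^2/4\pi}$ is convolution with $e^{-\pi x^2}$.
It maps $\sign$ to $E$, and the definition of $p^c[f]$ is the product rule for this convolution.
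It suffices to treat $f=x^ah(v^\perp)$, for which we get $p^c[f](v)=\widehat h(v^\perp)\int_\R\sign(s)s^ae^{-\pi(s-x)^2}ds$.
Hence
\[\rho^c[f](v)=\epsilon_a(x)\,y^{-a/2}\bigl(e^{-\Delta/8\pi y}h\bigr)(v^\perp)\,e^{-\pi x^2y}\int_0^\infty s^ae^{-\pi s^2-2\pi s|x|\sqrt y}\,ds,\]
with $\epsilon_a(x)=1-\sign x-(-1)^a(1+\sign x)$.
This holds for $y>0$, and so for $\operatorname{Re}y>0$.
The bound follows from $\operatorname{Re}\sqrt y\geq\sqrt{|y|/2}$ and $\epsilon_0(0)=0$.
\end{proof}

Thus $\modtheta[\xi](\tau,z)$ is holomorphic in both variables.
Its transformation law under $(\tau,z)\mapsto(\gamma\tau,\gamma z)$ holds for $z=\overline\tau$, and therefore everywhere.
The next lemma removes the very small values that $B(c,\ell)$ may take if $c$ is irrational.

\begin{lemma}\label{perturb}
Let $c\in\Ce_Q$.
For large $X$ there are $c^X\in\Ce_Q$, tending to $c$, such that for $\ell\in\Z^n$ we have $\sign B(c^X,\ell)=\sign B(c,\ell)$ if $\|\ell\|\leq X^2$, and $|B(c^X,\ell)|\gg X^{-2n}$ whenever $B(c^X,\ell)\neq0$.
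\end{lemma}

\begin{proof}
Consider the linear forms that are $\geq1$, $=0$ or $\leq-1$ at each $\ell$ with $\|\ell\|\leq X^2$, according to the sign of $B(c,\ell)$.
They form a non-empty polyhedron without lines.
By Cramer's rule a vertex is a positive multiple of an integral form with coefficients $O(X^{2n})$.
Any limit of the directions of these forms is non-negative wherever $B(c,\cdot)$ is positive, so it is the direction of $B(c,\cdot)$.
Normalizing gives $c^X$.
\end{proof}

\begin{lemma}\label{unique}
If $\Theta[\xi]$ is the constant term of an almost holomorphic modular form $H$ of weight $k$, then $\modtheta[\xi]=H$.
\end{lemma}

\begin{proof}
After rescaling $\ell$ and $\tau$, all $F_c$ are supported on $\Z^n$.
Then $\Theta[\xi]$, and hence $H$, has period $1$.
We enlarge $M$ so that $H$ is modular on $\Gamma(M)$.
Let $\xi^X$ arise from $\xi$ by moving each $F_c$ to $c^X$, put $\varepsilon=\exp(-\log^2X)$, and fix $y>0$.
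For a prime $p\in[X,2X]$ and $\delta=1+Mj$ with $0\leq j<p$ and $p\nmid\delta$, choose $\gamma\in\Gamma(M)$ with bottom row $(Mp,\delta)$, and set
\[\alpha=-\delta/Mp,\qquad\tau=\alpha+i(2y-\varepsilon),\qquad z=\alpha-i\varepsilon.\]
Then $\im\gamma\tau\asymp X^{-2}$, while $|\im\gamma z|=(M^2p^2\varepsilon)^{-1}$ grows faster than any power of $X$.

At the point $(\gamma\tau,\gamma z)$, any two consecutive functions in the list
\[\modtheta[\xi^X],\quad\widehat\Theta[\xi^X],\quad\Theta[\xi^X],\quad\Theta[\xi],\quad H\]
differ by $o(1)$, uniformly in $p$ and $\delta$.
For the first pair this follows from Lemmas \ref{growth} and \ref{perturb}.
The second and fourth differences are polynomials in $(\gamma\tau-\gamma z)^{-1}$ without constant term and with coefficients of size $X^{O(1)}$.
The third is $\sum_c\Theta^{c^X,c}[F_c]$, in which only exponents $\gg X^4$ occur, by \eqref{cone}.
The transformation law now gives
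\begin{equation}\label{small}
\modtheta[\xi^X](\tau,z)-H(\tau,z)=:\sum_{t\in\Z}b^X(t)\,e^{2\pi it\alpha}=o(1),
\end{equation}
where the $b^X(t)$ do not depend on $p$ and $\delta$.

The number of $\ell\in\Z^n$ with $j\leq|B(c^X,\ell)|<j+1$ and $Q(\ell^\perp)\leq T$ is $O((1+T)^n)$, uniformly in $j$ and $X$.
So Lemma \ref{growth} and \eqref{cone} give
\[\sum_t|b^X(t)|\log(2+|t|)\ll\sum_{j\geq0}\frac{\log(2+j)}{1+j}\,e^{-\varepsilon j^2}\ll\log^4X.\]
Let $s\neq0$ be an integer.
The mean of $e^{2\pi is\alpha}$ over $\delta$ has absolute value $1/(p-1)$, unless $p$ is one of the at most $\log|s|/\log X$ primes in $[X,2X]$ dividing $s$.
The mean over $\delta$ and then $p$ is therefore $O(X^{-1}\log(2+|s|))$.
Multiplying \eqref{small} by $e^{-2\pi it_0\alpha}$ and averaging, we find $b^X(t_0)\to0$ for every $t_0$.
On the other hand, $p^c[f]$ is continuous in $c$, so by dominated convergence $b^X(t_0)$ tends to the $t_0$-th Fourier coefficient of $\modtheta[\xi]-H$ at height $y$.
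\end{proof}

From now on $z=\overline\tau$ again.

\begin{lemma}\label{separate}
If $\modtheta[\xi]$ is almost holomorphic, then \textup{(c)} holds.
\end{lemma}

\begin{proof}
Fix $t$.
The coefficient of $q^t$ in \eqref{split} is a polynomial in $1/y$.
By the definition of $p^c[f]$ it also has the form
\[L_0+\sum_{x>0}\bigl\{P_x(1/y)\,(E(xy^{1/2})-1)+L_x\,e^{-\pi x^2y}\bigr\},\]
with Laurent polynomials $L_x$ in $y^{1/2}$ and polynomials $P_x$.
As the $F_c$ are odd,
\[P_x(0)=2\sum_c\ \sum_{Q(\ell)=t,\ B(c,\ell)=x}F_c(\ell).\]
The number of lattice vectors with $Q(\ell)=t$ and $|B(c,\ell)|\leq T$ is polynomially bounded in $T$.
So the sum over $x>0$ decays exponentially as $y\to\infty$.
Being a Laurent polynomial, it vanishes.

The asymptotic expansion of $e^{\pi x^2y}(E(xy^{1/2})-1)$ diverges, so it is not the expansion of a rational function of $y^{1/2}$.
Hence a term with $(P_x,L_x)\neq(0,0)$ is asymptotic to a non-zero multiple of $y^ae^{-\pi x^2y}$ for some $a$.
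The first such term could not be cancelled by the later ones, so all $P_x$ vanish.

It remains to separate the orbits.
Identify $W_c$ with $\Lambda_c=B(c,W_c)\subset\R$, and let $Q_c$ be the resulting quadratic form on the $\Q$-vector space $\Lambda_c$.
If $(\Lambda_c,Q_c)=(\Lambda_{c'},Q_{c'})$, then by Witt's theorem the isometry $W_c\to W_{c'}$ extends to an isometry $g$ of $\Q^n$.
We have $B(c',gw)=B(gc,gw)$ for $w\in W_c$, so $c'=gc$.
Thus different orbits give different pairs.

For $x=B(c,w)$ let $\theta_c(x)$ be the series in (c).
We have shown, for $x>0$ and by oddness for $x<0$, that
\begin{equation}\label{orbits}
\sum_{c\in G\backslash\Ce_Q,\ x\in\Lambda_c}q^{Q_c(x)}\theta_c(x)=0.
\end{equation}
The $\theta_c(x)$ lie in a finite-dimensional space of $q$-series, so the non-zero ones have only finitely many leading exponents.
Suppose that some $\theta_c$ is not identically zero, and among those $c$ take one with $\dim\Lambda_c$ maximal.
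On some coset of a lattice $\theta_c$ is a non-zero polynomial map, so the $x\neq0$ with $\theta_c(x)\neq0$ are Zariski dense in $\Lambda_c$.
For each such $x$ two non-zero terms of \eqref{orbits}, say for $c'$ and $c''$, have the same leading exponent.
If $\Lambda_{c'}$ or $\Lambda_{c''}$ differs from $\Lambda_c$, then by maximality $x$ lies in one of finitely many proper subspaces of $\Lambda_c$.
Otherwise the non-zero form $Q_{c'}-Q_{c''}$ takes one of finitely many values at $x$.
This contradicts Zariski density.
\end{proof}

\begin{lemma}\label{abc}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent, and imply that $\widehat\Theta[\xi]$ is a cusp form.
\end{lemma}

\begin{proof}
By Lemmas \ref{unique} and \ref{separate}, (a) implies (c).
Write $F^{[c]}=\sum_\nu A_\nu\otimes\Phi_\nu$, with linearly independent $A_\nu\in\F_{a_\nu}(W_c)$ and with $\Phi_\nu\in\F_{d-a_\nu}(U_c)$.
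Then (c) says that
\begin{equation}\label{tensor}
\theta[\Phi_\nu]=0\qquad\text{for all }\nu.
\end{equation}
The series $\theta[\Phi]$ is the constant term of the almost holomorphic modular form $\widehat\theta[\Phi]=\theta[e^{-\Delta/8\pi y}\Phi]$ (see \cite{Vi}), so $\widehat\theta[\Phi_\nu]=0$.
Since $\partial_c$ acts only on the first factor, $R^c[A_\nu\otimes\Phi_\nu]=R^c[A_\nu]\,\widehat\theta[\Phi_\nu]=0$, and \eqref{split} gives (b).

Finally assume (b).
Each translate $\modtheta[\xi']$ of $\modtheta[\xi]$ is almost holomorphic, so by what we have just shown it equals $\widehat\Theta[\xi']$.
By \eqref{cone} it contains only positive powers of $q$.
This gives cuspidality and (a).
\end{proof}

The next proof uses the idea that the theta lift of a holomorphic cusp form is a harmonic differential form, which is familiar from the Kudla--Millson lift (compare \cite{FM,BF}).

\begin{lemma}\label{harm}
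If $n\geq4$, then \textup{(c)} implies \textup{(d)}, with $g_i\in\aut$ and with the periodic functions occurring in $\xi$.
\end{lemma}

\begin{proof}
Since $\widehat\theta[\Phi]=0$ implies $\theta[\Delta\Phi]=0$, we see from \eqref{tensor} that (c) is preserved by $\Delta$ and by multiplication with $Q$.
So in the decomposition $\xi=\sum_jQ^j\xi_j$, where the $\xi_j$ involve only spherical polynomials, every $\xi_j$ satisfies (c).
Multiplication with $Q$ acts on the series as $q\,\partial/\partial q$ and preserves (d).
We may therefore assume that all $F_c$ lie in $\mathcal E=\mathcal M\otimes\Ha_d$.
Here $\Ha_d$ denotes the spherical polynomials of degree $d$, and $\mathcal M$ is a finite-dimensional space of periodic functions of parity $(-1)^{d+1}$.
Then $\Theta[\xi]=\modtheta[\xi]$ lies in the space $S_k(\Gamma(M))$ of holomorphic cusp forms.

Let $\Gamma\subset\aut$ be a neat congruence subgroup acting trivially on $\mathcal M$, and fix $c_0\in\Ce_Q$.
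By Lemma \ref{abc}, the series in (d) with base point $c_0$, $g_i\in\Gamma$ and $F_i\in\mathcal E$ form a subspace of $S_k(\Gamma(M))$.
Let $h$ be a cusp form orthogonal to it, and define $\lambda(c,c')\in\mathcal E^*$ by the Petersson product $F\mapsto\langle\modtheta^{c,c'}[F],h\rangle$.
It suffices to show that $\lambda=0$.

By the choice of $h$, the map $\sum_i(F_i-F_i\circ g_i)\mapsto\sum_i\lambda(c_0,g_ic_0)(F_i)$ is well defined.
We extend it to $\eta_0\in\mathcal E^*$ and put $\eta(c)=\eta_0-\lambda(c_0,c)$.
Then
\[\lambda(c,c')=\eta(c)-\eta(c'),\qquad\eta(gc)(F)=\eta(c)(F\circ g)\quad(g\in\Gamma).\]
So $\eta$ is a section of a flat bundle, with connection $\nabla$, over the hyperbolic manifold $\Gamma\backslash\Ce_Q$ of finite volume.
We give this bundle the metric induced at $c$ by the majorant $Q(v)+\frac12B(c,v)^2$.

We claim that $\nabla^*\nabla\eta=0$.
Apply $\nabla^*\nabla$ to $c\mapsto(f\mapsto p^c[f]e^{-2\pi Q})$ and call the result $\phi_c[f]$.
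This is a polynomial times the Gaussian of the majorant.
It has weight $k$ in the Weil representation, because $p^c[f]$ satisfies Vign\'eras' equation \cite[Lemma 3.2]{RZ}.
The map $f\mapsto\phi_c[f]$ commutes with $\SO(c^\perp)$, so only the types $\Ha_e(c^\perp)$ with $e\leq d$ occur in its image.
Under $\mathfrak{sl}_2$, the Hermite functions on $c^\perp$ of type $\Ha_e$ form lowest weight modules of lowest weight $(n-1)/2+e$, and the Hermite functions on $\R c$ have weights $\leq-1/2$.
Hence, if $a\otimes b$ is a product of weight vectors of total weight $k$, the weight of $a$ is at least $(n-1)/2+d+1$.
So $a=\mathsf Ra'$, where $\mathsf R$ is the raising operator, and $a\otimes b\equiv-a'\otimes\mathsf Rb$ modulo the image of $\mathsf R$.
A power of $\mathsf R$ kills $b$, so by iteration $\phi_c[f]$ lies in the image of $\mathsf R$.
Its theta series is therefore orthogonal to the holomorphic cusp form $h$, which proves the claim.

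Next we bound $\eta$ in a cusp.
We use upper half-space coordinates $(x,s)$, with volume element $s^{1-n}dx\,ds$.
For bounded $x$ and in a suitable rational basis, the majorant is comparable to $s^{-2}v_1^2+v_2^2+\dots+v_{n-1}^2+s^2v_n^2$.
Estimating the theta series termwise at each cusp of $\Gamma(M)$ gives $|\nabla\eta|\ll s$.

Write the point $(x,s)$ as $n_xa_sc_0$, with a translation $n_x$ and a dilation $a_s$, and put $\widetilde\eta=(n_xa_s)^{-1}\eta$.
Let $e^{N_1},\dots,e^{N_{n-2}}$ generate the translations in $\Gamma$.
They move the point by a distance $O(1/s)$, so $(e^{N_i/s}-1)\widetilde\eta=O(1)$, that is, $N_i\widetilde\eta=O(s)$.
This bounds $\widetilde\eta$ modulo the common kernel of the $N_i$, which is the highest weight space.
There $a_s$ acts by $s^d$, so the corresponding component $\widetilde\eta_+$ satisfies $(s\partial_s+d)\widetilde\eta_+=O(s)$.
Altogether $|\eta|\ll s$.

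Let $\zeta$ be $1$ outside the cusp regions $s\geq T$, zero for $s\geq T^2$, and linear in $\log s$ in between.
From $\langle\nabla\eta,\nabla(\zeta^2\eta)\rangle=0$ and the Cauchy--Schwarz inequality we get
\[\int\zeta^2|\nabla\eta|^2\leq4\int|\nabla\zeta|^2|\eta|^2\ll\frac1{\log^2T}\int_T^{T^2}s^{3-n}ds.\]
As $n\geq4$, the right side tends to $0$.
So $\eta$ is constant and $\lambda=0$.
\end{proof}

We turn to Theorem \ref{theo3}.
It is obvious for $r=0$, and for $r=1$ the equation $\theta[\Phi]=0$ says that $\Phi$ is odd.
Let $r\geq2$.
If $\Phi=\sum_jQ^j\Phi_j$ with $\Phi_j$ spherical, then $\theta[Q^j\Phi_j]$ is zero or has depth exactly $j$.
So we only need to consider $\Omega=\Sc(U\otimes\A_f)\otimes\Ha_d\subset\F_d(U)$, where $\Sc$ denotes Schwartz functions.
Let $C$ be the quotient of $\Omega$ by its trivial elements.
The group $\Mp_2(\A_f)$ acts on $C$ through the Weil representation $\omega$, and $\theta$ is an equivariant map from $C$ to modular forms.
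We have to decide whether it is injective.

Decompose the space $\mathcal A$ of automorphic forms on the compact quotient $\Or(U)\backslash\Or(U_\A)$ into irreducible subspaces $\pi$.
By Frobenius reciprocity, the map $\Phi\otimes\varphi\mapsto\int\varphi(g)[\Phi\circ g^{-1}]\,dg$ identifies the $\Or(U_\A)$-coinvariants of $\Omega\otimes\mathcal A$ with $C$.
Thus
\begin{equation}\label{decomp}
C=\bigoplus_{\pi_\infty\cong\Ha_d}C(\pi),\qquad C(\pi)={\bigotimes_p}'C(\pi_p),\qquad C(\pi_p)=(\Sc(U_p)\otimes\pi_p)_{\Or(U_p)}.
\end{equation}
The representation $\pi_p$ is self-dual \cite{MVW}, so $C(\pi_p)$ is its big theta lift.
The image $\theta(C(\pi))$ is the global theta lift of $\pi$, and is cuspidal if $\pi\neq1$.

Let $N\subset\SL_2(\Q_p)$ be the upper unipotent group, and $\Nu\subset U_p$ the cone $Q=0$.
Then $\Sc(U_p)_N=\Sc(\Nu)$.
The element $\operatorname{diag}(a,a^{-1})$ acts by $\phi\mapsto|a|^{r/2}\phi(a\,\cdot)$, times a root of unity that depends on $U_p$ only through its Witt class.
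We need the following known results, in which $\chi$ is the discriminant character of $U$.

\begin{enumerate}
\item[(F1)] (\cite{Ku,MVW,GT}) The module $C(\pi_p)$ has finite length.
If it is non-zero, its maximal semisimple quotient $\sigma_p$ is irreducible and determines $\pi_p$.
If $U_p$ is anisotropic, then $C(\pi_p)=\sigma_p$.
If $C(\pi)\neq0$ and $r\geq4$, then for almost all $p$ the Satake parameters of $\pi_p$ are
\[\alpha_p^{\pm1},\quad p^{r/2-2},p^{r/2-3},\dots,p^{2-r/2},\quad\text{and $\chi(p)$ if $r$ is even},\]
where $\alpha_p$ is the parameter of the unramified representation $\sigma_p$, twisted by $\chi$.
\item[(F2)] (\cite{Ra}) For the trivial representation, $C(1)$ embeds into functions on $\Mp_2$ by $\phi\mapsto(\omega(g)\phi)(0)$.
At no place $v$ is $\det$ a quotient of $\Sc(U_v^j)$ with $j<r$.
\item[(F3)] (\cite{KR,GJS,Ya}) The partial standard $L$-function $L^S(s,\pi)$ is meromorphic, and its poles with $s\geq1/2$ have the form $r/2-j$ with $j\in\Z_{\geq0}$.
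If $r/2-j$ is a pole, then the twist of $\pi$ by some automorphic character $\prod_v\det_v^{e_v}$ has a non-zero theta lift to genus $j$.
(For $j=0$ this means that the twist is trivial.)
\item[(F4)] (\cite[Theorem 1.2 and Section 11]{GQT}) Let $4\leq r\leq6$, and let $\sigma$ be an irreducible $\Mp_2(\A_f)$-module of holomorphic cusp forms of weight $r/2$.
If every $\sigma_p$ is a quotient of $\Sc(U_p)$ and $L(r/2-1,\sigma\times\chi)\neq0$, then $\sigma$ is not orthogonal to $\theta(\F_0(U))$.
\end{enumerate}
Statement (F4) is the Rallis inner product formula, combined with the non-vanishing of the local zeta integrals.
At the real place this non-vanishing is left open in general in \cite{GQT}.
Here the Gaussian generates the discrete series of weight $r/2$, so that integral is the squared $L^2$-norm of a matrix coefficient and is positive.

Next we examine $C(\pi_p)$ according to the Witt index.
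The first lemma uses the stable range method of Howe and Li \cite{Li}.

\begin{lemma}\label{stable}
Let $U_p$ have Witt index at least two.
Let $\pi_p$ be unitary and non-trivial on the image of the spin group, with $C(\pi_p)\neq0$.
Then $C(\pi_p)$ is irreducible and unitary.
\end{lemma}

\begin{proof}
Write $U_p=Y\oplus U'\oplus Y^*$ with isotropic planes $Y,Y^*$.
The unipotent radical $N'$ of the stabilizer of $Y$ is a Heisenberg group with center $Z\cong\Q_p$.
Let $\omega'$ be the Schr\"odinger--Weil representation of $\Mp_2(\Q_p)\ltimes N'$ on $\Sc(U')$, with central character $\psi$.
In the mixed model \cite[Chapter 2]{MVW}, $\Sc(U_p)$ consists of $\Sc(U')$-valued Schwartz functions $\phi(T)$ on $2\times2$ matrices.
Here $g\in\Mp_2(\Q_p)$ acts by $\omega'(g)\phi(g^{-1}T)$, the group $\SL(Y)$ by right translation, and $z\in Z$ by $\psi(z\det T)$.
At $\det T=1$ an element $\nu\in N'$ acts by $\omega'(T\nu T^{-1})$.
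So $\phi\mapsto\omega'(g)^{-1}\phi(g)$ gives
\[\Sc(U_p)_{Z,\psi}\cong\mathcal R\otimes\omega',\]
where $\mathcal R$ is the two-sided regular representation on the functions in $C_c^\infty(\Mp_2(\Q_p))$ of the appropriate parity.
By the Stone--von Neumann theorem $(\pi_p)_{Z,\psi}=\varrho\otimes\omega'$, for a smooth representation $\varrho$ of $\Mp_2(\Q_p)$.
We obtain a surjection $\mathcal R\to C(\pi_p)\otimes\varrho$.

For $e\in\pi_p$ the function $z\mapsto\langle ze,e\rangle$ is the Fourier transform of a positive measure on $\widehat Z$.
As $e$ is fixed by an open subgroup of $\operatorname{GL}(Y)$, this measure has a locally constant density away from the trivial character.
The density at $\psi$ defines an invariant semidefinite Hermitian form on $(\pi_p)_{Z,\psi}$, and hence on $\varrho$.
If this form were zero, $Z$ would act trivially, since $\operatorname{GL}(Y)$ is transitive on the non-trivial characters.
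But the conjugates of $Z$ under $\Or(U_p)$ generate the image of the spin group.
So the form is non-zero, and $\varrho\neq0$.

The maximal $\sigma_p$-isotypic quotient of $\mathcal R$ is $\sigma_p\otimes\sigma_p^\vee$, so $\varrho\cong\sigma_p^\vee$.
The same argument on the other side gives $C(\pi_p)\cong\varrho^\vee$, which is irreducible and unitary.
\end{proof}

\begin{lemma}\label{pole}
Let $r=4$ with square determinant, or $r\geq6$.
If $\pi$ is not a character and $C(\pi)\neq0$, then $\theta(C(\pi))\neq0$.
\end{lemma}

\begin{proof}
Almost all $U_p$ have Witt index at least two.
Lemma \ref{stable} applies at every such prime, since otherwise $\pi$ would be a character by strong approximation.
By the classification of unitary unramified representations, for $p\notin S$ either $|\alpha_p|=1$, or $\alpha_p$ is real with $p^{-1}\leq|\alpha_p|\leq p$.
If $r=4$ and $|\alpha_p|\neq1$, then $\alpha_p$ is positive.

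Let $s_j(p)$ be the sum of the $j$-th powers of the parameters in (F1).
It follows that $s_j(p)\geq0$ for all $j$.
Moreover $s_2(p)\geq p^{r-4}-2$ if $r\geq6$, while for $r=4$ we have $s_1+s_2=s_1+(s_1-2)^2\geq7/4$.
Hence
\[\log L^S(s,\pi)=\sum_{p\notin S}\sum_{j\geq1}\frac{s_j(p)}{jp^{js}}\]
has non-negative coefficients and diverges at $s=(r-3)/2$.
By Landau's theorem, $L^S(s,\pi)$ has a real pole $s\geq(r-3)/2$.
As $\pi$ is not a character, (F3) shows that a twist $\pi\otimes\prod_v\det_v^{e_v}$ has a non-zero lift to genus one.
Then both $\pi_v$ and $\pi_v\otimes\det^{e_v}$ are quotients of $\Sc(U_v)$, so $\det^{e_v}$ is a quotient of $\Sc(U_v^2)$.
By (F2) the twisting character is trivial.
\end{proof}

If $U_p$ has Witt index one and $r\geq3$, let $\sigma_p^0$ be the space of $\Or(U^0)$-invariant Schwartz functions on its anisotropic kernel $U^0$.
It is irreducible by (F1).

\begin{lemma}\label{rankone}
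Let $r\geq4$, and let $U_p$ have Witt index one.
If $\sigma_p^0$ is a quotient of $C(\pi_p)$, then $\pi_p$ is infinite-dimensional and $C(\pi_p)$ is reducible.
\end{lemma}

\begin{proof}
Let $\Nu'=\Nu\setminus\{0\}$, and let $J_s$ be the space of locally constant functions on $\Nu'$ with $f(au)=|a|^{-s}f(u)$.
The space $(\sigma_p^0)_N$ is one-dimensional, and the torus acts on it with exponent $r/2-1$.
Taking $N$-coinvariants in $\Sc(U_p)\to\sigma_p^0\otimes\pi_p$ thus gives a surjection $\Sc(\Nu)\to\pi_p$ under which $\phi(a\,\cdot)$ and $|a|^{-1}\phi$ have the same image.
It does not factor through $\phi\mapsto\phi(0)$, so $\pi_p$ is a quotient of $J_1$.

The $J_s$ are principal series of the rank one group $\SO(U_p)$, with $J_s^\vee=J_{r-2-s}$.
Such a family has at most one dual pair of real reducibility points \cite{Si}.
Here these are $0$ and $r-2$, since $J_0$ contains the constants.
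So $\pi_p=J_1$.

By Frobenius reciprocity, $\Hom_{\Or(U_p)}(\Sc(\Nu'),J_1)$ is dual to the Jacquet module of $J_{r-3}$, on which $\Or(U^0)$ acts trivially.
It is therefore two-dimensional.
The dilation $\phi\mapsto\phi(p\,\cdot)$ acts on it with eigenvalues $p$ and $p^{r-3}$, which differ from $1$.
So composition with the map $\Sc(\Nu)\to\Sc(\Nu')$, $\phi\mapsto\phi-\phi(p\,\cdot)$, embeds it into $\Hom_{\Or(U_p)}(\Sc(\Nu),J_1)$.
The latter is dual to $C(\pi_p)_N$.
Hence $\dim C(\pi_p)_N\geq2$ and $C(\pi_p)\neq\sigma_p^0$.
\end{proof}

\begin{proofof}{Theorem \ref{theo3}}
\emph{The case $r=2$.}
Here $\Nu$ is a point or a pair of lines, and on each line dilation agrees with an isometry.
As $\pi_p$ is unitary, the eigenvalues of $\operatorname{diag}(p,p^{-1})$ on $C(\pi_p)_N$ have absolute value $1/p$.
So $C$ has no non-zero vector fixed by $\SL_2(\Q_p)$.

Identify $U$ with an imaginary quadratic field $K$, so that $Q$ is a multiple of the norm.
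Suppose that $\Phi\in\Omega$ is non-trivial and $\theta[\Phi]=0$.
Outside a finite set $S$ of primes, $\Phi$ is the indicator function of the integers $\mathcal O$.
The conjugates of $N$ generate $\SL_2(\Q_p)$.
So for each $p\in S$ in turn we can replace $\Phi$ by a non-trivial function $(\omega(\nu)-1)\omega(g)\Phi$ with $\nu\in N$.
We still have $\theta[\Phi]=0$, and the component $\Phi_S(u_S,u_\infty)$ now has support in $A\times\C$, for a compact open set $A\subset K_S^*$.

The stabilizer $\Gamma\subset\Or(U)$ of $\mathcal O[1/S]$ acts properly on $K_S^*$, so $\Psi=\sum_{g\in\Gamma}\Phi_S\circ g$ is a locally finite sum.
If $u$ generates a prime ideal of $\mathcal O[1/S]$, then all elements of that ring with the same norm lie in $\Gamma u$.
So $\Psi(u,u)$ is a multiple of a coefficient of $\theta[\Phi]$, and vanishes.
By Hecke's equidistribution theorem for primes, these $u$ are dense in $K_S^*\times\C^*/\R_{>0}$.
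Hence $\Psi=0$.
With $\zeta=1_A/\sum_g1_A\circ g$ we find, modulo trivial functions,
\[\Phi_S=\sum_g(\zeta\circ g)\,\Phi_S\equiv\sum_g\zeta\cdot(\Phi_S\circ g^{-1})=\zeta\Psi=0,\]
a contradiction.

\emph{The case $r\geq3$ without primes of Witt index one.}
We first show that a character $\pi$ with $C(\pi)\neq0$ is trivial.
Let $U_p$ have Witt index at least two.
The stabilizer of any vector contains the orthogonal group of a hyperbolic plane, and so a conjugate of every reflection.
If $\pi_p\neq1$, no orbit carries a $\pi_p$-equivariant distribution, and $C(\pi_p)=0$ by the localization principle \cite{BZ}.
So $\pi_p=1$ for almost all $p$.
By weak approximation $\pi$ is trivial on $\SO(U_\A)$, and by (F2) it is trivial.

If $\theta[\Phi]=0$, then its constant terms at all cusps vanish, so by (F2) the component of $\Phi$ in $C(1)$ is zero.
The other non-zero summands in \eqref{decomp} are irreducible, by (F1) and Lemma \ref{stable}, and are isomorphic only for isomorphic $\pi$.
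By Schur's lemma, a non-zero kernel of $\theta$ would contain $C(\pi)\neq0$ for some irreducible subspace $\pi\subset\mathcal A$ that is not a character.
In view of Remark \ref{remwitt}, this contradicts Lemma \ref{pole}.

\emph{The case $r=3$.}
We use spinor exceptions.
Choose orthogonal non-zero vectors $u_0,u_1\in U$, and let $\mu$ be the discriminant character of the plane $u_0^\perp$.
Let $\pi$ be the automorphic character whose component at $v$ takes the value $\mu_v(Q(u)Q(u_1))$ on the reflection in $u$.
The coefficient of $q^{Q(u)}$ is non-zero on $\theta(C(\pi))$ exactly when $\pi$ is trivial on the adelic stabilizer of $u$.
This holds for $u=u_0$, so $C(\pi)\neq0$.
It fails unless $Q(u)\in Q(u_0)\Q^{*2}$, because the spinor norms of $\SO(u^\perp)$ are the norms from its discriminant field.

Take $p$ with $\mu_p=1$, so that $\pi_p=1$.
A non-zero function $\phi_p\geq0$ supported where $Q\notin Q(u_0)\Q_p^2$ has non-zero integral, hence non-zero image in $C(\pi_p)$.
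Its tensor product with a non-zero vector at the other primes lies in the kernel of $\theta$.

\emph{The case $4\leq r\leq6$ with a prime of Witt index one.}
It suffices to find $\sigma$ as in (F4) with $\sigma_p=\sigma_p^0$ at one such prime.
Indeed, $\sigma$ is then a quotient of some $C(\pi)$.
By Lemma \ref{rankone} and (F1) we have $\pi\neq1$, and $C(\pi)$ is not semisimple.
So it does not embed into the space of cusp forms.
We will use that, for Witt index at least two at $v$, every irreducible $\sigma_v$ of the right parity is a quotient of $\mathcal R$, and so of $\Sc(U_v)$.

For $r=5,6$ no $U_v$ is anisotropic, and the set $T$ of primes of Witt index one is finite.
By weak approximation there is a plane in $U$ that is hyperbolic at all $v\in T$.
Let $U_1$ be its complement, $L\subset U_1$ a maximal lattice, and $0\neq u_0\in L$.
For large $l$ prime to $T$, the series $\sum_{u\in u_0+lL}B(u,u_0)q^{Q(u)}$ is a non-zero cusp form of weight $r/2$.
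As $L_v$ is $\Or(U_{1,v})$-invariant for $v\in T$, an irreducible summand $\sigma$ of the module it generates has $\sigma_v=\sigma_v^0$ for $v\in T$.
This is a quotient of $\Sc(U_v)$, since the Weil representation of a hyperbolic plane has a trivial quotient.
The point $r/2-1>1$ lies in the range of absolute convergence, so the $L$-value is non-zero.

For $r=4$ choose $p\geq5$ at which $U$ is unimodular with non-square determinant.
Take an elliptic curve over $\Q$ with $a_p=0$, and with multiplicative reduction at a non-empty set of primes that includes all those where $U$ is anisotropic.
Its newform is not dihedral.
So by \cite{LL} we may choose the $\sigma_v$ freely in the local packets for $\SL_2$, almost all unramified.
At anisotropic primes we get the Steinberg representation, which is $C(1)$.
At primes of Witt index one we take a member that is generic for the character $\psi(Q(u)\,\cdot)$ of $N$, where $0\neq u\in U^0$, with $Q(u)=1$ for almost all $v$.
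It is a quotient of $\Sc(U_v)$, because the mixed model for an isotropic line exhibits the compact induction of this character as a quotient.
At $p$ the packet consists of the two constituents of the principal series attached to $\chi_p$, and our choice is $\sigma_p^0$.
Finally, the twisted symmetric square $L$-function does not vanish at $1$ by \cite{Sh}.
\end{proofof}

To return to chains we need:

\begin{lemma}\label{sym}
A chain is symmetric if and only if every $F^{[c]}$ is a sum of functions $F-F\circ g$ with $g\in\Or(U_c)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary.
Conversely, write $\langle c;F\rangle$ for the family with the single entry $F$ at $c$.
Taking odd parts where needed, the condition gives $\xi=\sum_i\bigl(\langle c_i;F_i\circ g_i\rangle-\langle g_ic_i;F_i\rangle\bigr)$ with $g_i\in G$ and $F_i$ odd.
The entries of $\xi$ add up to zero, so $\sum_i(F_i-F_i\circ g_i)=0$.
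Fix $c$.
Adding the chains $[g_ic_i,g_ic;F_i]-[c_i,c;F_i\circ g_i]$, which have the form \eqref{subst}, turns $\xi$ into $\sum_i[c,g_ic;F_i]$.
\end{proof}

\begin{proofof}{Theorem \ref{theo2}}
A symmetric chain satisfies (c), and hence (a).
Conversely, (a) gives \eqref{tensor}.
If $n\leq3$, then $\dim U_c\leq2$, and if $n\geq8$ and $c$ is rational, then $\dim U_c\geq7$.
So the $\Phi_\nu$ are trivial by Theorem \ref{theo3}, and Lemma \ref{sym} applies.

Now let $4\leq n\leq7$.
We choose a rational negative vector $c_0$, with multiple $c\in\Ce_Q$, such that $U_c$ has a prime of Witt index one.
For $n=4,6$ any $c_0$ will do.
For $n=5$ the form $Q$ represents all rational numbers, so we can make $\det U_c$ a non-square.
For $n=7$ the even Clifford algebra is non-split over $\R$, so at some $p$ the anisotropic kernel $V^0$ is ternary.
Take $t\in\Q_p^*$ with $V^0\oplus\langle-t\rangle$ anisotropic, and $c_0$ with $Q(c_0)\in t\Q_p^{*2}$.
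Then $U_c$ has Witt index one at $p$.

Theorem \ref{theo3} gives a non-trivial $\Phi\in\F_0(U_c)$ with $\theta[\Phi]=0$, which we may take to be even.
Let $l\equiv3\pmod4$ be a large prime.
For $j\in\Z$ and $u\in U_c$ put
\[F(jc_0+u)=\begin{cases}j^d\,\Phi(u)&\text{if $d$ is odd},\\ \bigl(\frac jl\bigr)\Phi(u)\,Q(jc_0+u)^{d/2}&\text{if $d$ is even},\end{cases}\]
and let $F$ vanish elsewhere.
We claim that $F=\sum_i(F_i-F_i\circ g_i)$ with $g_i\in G$ and $F_i$ odd.
For odd $d$, the stabilizer of the periodic factor in $\aut\cap\SO(Q)$ is Zariski dense in $\SO(Q)$.
So it has no coinvariants on polynomials of odd degree, which gives the claim.
For even $d$, the $l$-component of $\Phi$ is the indicator function of a unimodular lattice, which contains a vector $u$ with $Q(u)=Q(c_0)$.
The product of the $l$-adic reflections in $c_0$ and $u$ has trivial spinor norm and changes the sign of the periodic factor.
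By strong approximation there is $g\in G$ with $F\circ g=-F$, and the claim follows again.

The chain $\sum_i[c,g_ic;F_i]$ is supported on $Gc$ and has boundary $F$ at $c$, so it satisfies (c).
The part of degree zero of $u\mapsto F(c_0+u)$ is a non-zero multiple of $\Phi$.
So by Lemma \ref{sym} the chain is not symmetric.
\end{proofof}

\begin{proofof}{Theorem \ref{theo1}}
By Lemma \ref{abc} only (d) remains.
The chain $\sum_i[c,g_ic;F_i]$ in (d) satisfies (c), so (d) implies (a).
Conversely, (a) implies (d) by Lemma \ref{harm} if $n\geq4$, and by Theorem \ref{theo2} if $n\leq3$.
\end{proofof}

\section{Explicit examples}
We give one series that is not modular, and two that are modular although their chains do not satisfy the hypothesis of \eqref{rz}.

\begin{example}
Let $Q(v)=v_1^2+4v_2^2-2v_3^2$, $c=(0,0,-1)/\sqrt2$ and $g(v)=(v_1,3v_2+2v_3,4v_2+3v_3)$.
With $f(v)=v_3-2v_2$, the series
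\[\Theta^{c,gc}[f]=\sum_{\ell\in\Z^3}\bigl\{\sign(\ell_3)-\sign(3\ell_3-4\ell_2)\bigr\}(\ell_3-2\ell_2)\,q^{Q(\ell)}\]
is one of the two summands of a cusp form in \cite[Example 4.3]{RZ}.
Its boundary is $f-f\circ g=2v_3$, and $\sum_{\ell_1,\ell_2}q^{\ell_1^2+4\ell_2^2}\neq0$.
So this summand is not quasimodular of weight $5/2$ on any congruence subgroup.
\end{example}

\begin{example}
Let $L=E_8^2\oplus\Z c_0$ with $Q(c_0)=-2$.
This lattice is alone in its genus, so it is also of the form $D_{16}^+\oplus\Z c_0'$ and of the form $\mathrm{II}_{9,1}\oplus D_7$.
The last description gives an automorphism that exchanges the two negative cones and acts trivially on $L^*/L$.
We can therefore arrange that $c_0'\equiv c_0\pmod{4L}$ and $B(c_0,c_0')<0$.
Let $c,c'$ be the normalized vectors, and $F=1_{c_0/4+L}-1_{-c_0/4+L}$.

No automorphism of $L$ maps $c$ to $c'$, but by Witt's theorem an element of $G$ does.
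Condition (c) for $[c,c';F]$ is the equality of the theta series of $E_8^2$ and $D_{16}^+$.
So $\Theta^{c,c'}[F]$ is a cusp form of weight $17/2$, and by Theorem \ref{theo2} the chain is symmetric.
The odd functions on $L^*/L$ form a line, so this form transforms with a character of the full metaplectic group.
Its exponents lie in $7/8+\Z$, so its product with $\eta^3$ (Dedekind's function) is a cusp form of weight $10$ and level one.
Hence
\[\sum_{\ell\in c_0/4+L}\bigl\{\sign B(c_0,\ell)-\sign B(c_0',\ell)\bigr\}\,q^{Q(\ell)}=0.\]
\end{example}

\begin{example}
Let $Q(v)=v_1^2+4v_2^2+4v_3^2-15v_4^2$, $c=(0,0,0,-1)/\sqrt{15}$ and $g(v)=(31v_1+120v_4,v_2,v_3,8v_1+31v_4)$.
Put $F(v)=(-1)^{v_3}\bigl(\frac{-4}{v_4}\bigr)$ if $v\in\Z^4$, $v_1$ is odd and $Q(v)\equiv3\pmod5$, and $F(v)=0$ otherwise.
Then $F\circ g=-F$, so the boundary of $[c,gc;F]$ is $2F$.
By Jacobi's identity
\[\theta[\Phi_0]:=\sum_{u\in\Z^3,\ u_1\text{ odd}}(-1)^{u_3}q^{u_1^2+4u_2^2+4u_3^2}=2\eta(8\tau)^3.\]
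The exponents on the right are squares, so none of them is $3$ modulo $5$.
Thus (c) holds, and
\[\sum_{\ell\in\Z^4}\bigl\{\sign(\ell_4)-\sign(31\ell_4-8\ell_1)\bigr\}F(\ell)\,q^{Q(\ell)}=-32q^{18}+\dotsb\]
is a cusp form of weight $2$.

This chain is not symmetric.
Indeed, the unary theta series $\eta(8\tau)^3$ generates $\sigma_5^0$ at $5$, so $\Phi_0$ has a non-zero component in some $C(\pi)$ with $\sigma_5=\sigma_5^0$.
As in the first step of the proof of Lemma \ref{rankone}, $\pi_5$ is a quotient of $J_1=J_{r-2}$, hence trivial.
Imposing $Q\equiv3\pmod5$ replaces the $5$-component of $\Phi_0$ by another non-zero non-negative function.
So the component in $C(\pi)$ stays non-zero, and Lemma \ref{sym} applies.
\end{example}

\end{document}
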